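\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\title{The first conformal eigenvalue of the Hodge--de~Rham Laplacian\\ on spheres of even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textsc{Abstract.---}
Let $\mu_1^c(M,[g])$ be the infimum, over conformal metrics of volume one, of the first eigenvalue of the Hodge Laplacian on coexact forms of degree $[\frac n2]$. We determine this invariant for the round sphere in every sufficiently large even dimension $n=2m$. It equals $\Vol(S^{m-1})^{2/n}$ times a scalar Sobolev constant of the hyperbolic space $\Hy^{m+1}$. We also classify the extremal forms of the associated Sobolev inequality. Up to conformal maps, constant factors and closed forms there is only one, and it vanishes along an $m$-sphere. Consequently no smooth metric realizes $\mu_1^c(S^n)$. In the same dimensions, every manifold which is not locally conformally flat satisfies $\mu_1^c(M,[g])<\mu_1^c(S^n)$ and carries an extremal form.

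\medskip
\noindent Keywords: differential forms, Laplacian, conformal metrics, sharp Sobolev inequalities.
}

\section{Introduction}

Let $(M,g)$ be a closed connected oriented Riemannian manifold of dimension $n\geq3$. We write $\mu_{k,1}(M,g)$ for the first eigenvalue of $\Delta=d\delta+\delta d$ on coexact $k$-forms. In most degrees, this eigenvalue can be made arbitrarily small by a conformal change which keeps the volume. P.~Jammes discovered that the middle degree is an exception, and introduced the invariant
\[
\mu_1^c(M,[g])=\inf_{\tilde g\in[g]}\mu_{[\frac n2],1}(M,\tilde g)\Vol(M,\tilde g)^{\frac2n}.
\]
We write $\mu_1^c(S^n)$ for its value on the round sphere, and $\omega_k$ for the volume of the unit sphere $S^k$. When $n=2m$ we set
\[
p=\frac{2m}{m+1},\qquad q=\frac{2m}{m-1},\qquad\lambda=m(m+1).
\]

\begin{theo}[\cite{Ja07}]
One has $0<\mu_1^c(M,[g])\leq\mu_1^c(S^n)$. If $n=2m$, then
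\begin{equation}\label{dual}
\mu_1^c(M,[g])=\inf\bigl\{\|\delta F\|_p^2\big/\|F\|_2^2\ :\ F\neq0\text{ an exact $m$-form}\bigr\}.
\end{equation}
\end{theo}

The $L^q$ distance from an $(m-1)$-form $A$ to the closed forms is the supremum of $\int\la A,\delta F\ra=\int\la dA,F\ra$ over the exact $F$ with $\|\delta F\|_p=1$. Hence $\mu_1^c=\mu_1^c(M,[g])$ is also the best constant in each of the conformally invariant inequalities
\begin{gather}
\mu_1^c\inf_{d\zeta=0}\|A-\zeta\|_q^2\leq\|dA\|_2^2,\label{sob}\\
\mu_1^c\Bigl(\int_M dA\wedge\theta\Bigr)^2\leq\|dA\|_2^2\,\|d\theta\|_p^2,\label{bil}
\end{gather}
where $A$ has degree $m-1$ and $\theta$ has degree $m$. We call $A\in L^q$ an \emph{extremal form} if $0\neq dA\in L^2$ and equality holds in \eqref{sob}.

The sphere gives the universal upper bound, so the first question about this invariant is the following.

\begin{question}\label{ques}
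What is the value of $\mu_1^c(S^n)$, and by what is it realized?
\end{question}

In odd dimension the answer is the round metric. Its local minimality on $S^3$ was proved by A.~Enciso, W.~Gerner and D.~Peralta-Salas \cite{EGP}. G.~Wang and M.~Zhang \cite{WZa} then proved global minimality for $n\equiv3\bmod4$, and noted that their argument applies to complex forms when $n\equiv1\bmod4$. Their method rests on the fact that the extremal forms have constant length.

In even dimension the round metric is not a minimizer, by a criterion of \cite{Ja07}. To our knowledge, $\mu_1^c(S^n)$ has not been determined for any even $n\geq4$. We answer Question~\ref{ques} for all but finitely many even $n$.

Write $x=(x',x'')\in\R^m\times\R^{m+1}$. Dividing the round metric by $|x'|^2$ identifies the complement of $S^m=\{x'=0\}$ in $S^{2m}$ with the Riemannian product $S^{m-1}\times\Hy^{m+1}$. Set
\[
\Sigma_m=\inf_{u\in C_c^\infty(\Hy^{m+1})\setminus\{0\}}\frac{\|\nabla u\|_2^2}{\|u\|_q^2}.
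\]
The exponent $q$ is subcritical on $\Hy^{m+1}$. By G.~Mancini and K.~Sandeep \cite{MS08}, the infimum is attained in $W^{1,2}$ by a positive radial function $u_m$, which is unique up to isometries and constant factors. The forms $u\,\vol_{S^{m-1}}$ show that $\mu_1^c(S^{2m})\leq\omega_{m-1}^{1/m}\Sigma_m$. Our main result is that no other form does better.

\begin{theo}\label{main}
There is an integer $n_0$ such that, for every even $n=2m\geq n_0$,
\[
\mu_1^c(S^n)=\omega_{m-1}^{2/n}\,\Sigma_m .
\]
The extremal forms on $S^n$ are exactly the forms $c\,\tau^*(u_m\vol_{S^{m-1}})+\zeta$, where $c\neq0$, $\tau$ is a conformal diffeomorphism and $\zeta\in L^q$ is closed. Moreover, as $m\to\infty$,
\[
\mu_1^c(S^n)=\bigl(m(m+1)-1+o(1)\bigr)\,\omega_n^{2/n}.
\]
\end{theo}

For comparison, the round metric gives $m(m+1)\omega_n^{2/n}$. The metric attached to the extremal form is
\[
u_m^{\frac2{m-1}}\,(g_{S^{m-1}}+g_{\Hy^{m+1}}).
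\]
It is invariant under $O(m)\times O(m+1)$ and degenerates along $S^m$. Jammes observed that the Euler characteristic of $S^4$ rules out smooth minimizing metrics. The classification gives the same conclusion in large dimension.

\begin{cor}\label{cor}
If $n\geq n_0$ is even, no smooth metric in the round conformal class realizes $\mu_1^c(S^n)$.
\end{cor}

\begin{rem}
We do not compute $n_0$, and the even dimensions below $n_0$ remain open. For $n=4$, the function $(\cosh^2r-\frac34)^{-1}$ on $\Hy^3$ (compare \cite{BGGV}) gives $\mu_1^c(S^4)\leq16\pi^{3/2}3^{-5/4}\approx22.57$, against $30.78$ for the round metric. We expect equality, but do not prove it.
\end{rem}

\begin{rem}
An analogue of \eqref{sob} in dimension three was studied by R.~Frank and M.~Loss \cite{FL22}. J.~Mederski \cite{Me} reduced its toroidal case to a scalar problem on $\Hy^2$, and conjectured that the resulting fields are the unrestricted extremals. Theorem~\ref{main} proves the corresponding symmetry statement in large even dimension.
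\end{rem}

Once the extremal form of the sphere is known, one obtains a counterpart of Aubin's theorem on the Yamabe problem \cite{Au76}. For $n\equiv3\bmod4$, $n>3$, such a result is due to Wang and Zhang \cite{WZb}.

\begin{theo}\label{aubin}
If $n\geq n_0$ is even and $(M^n,g)$ is not locally conformally flat, then $\mu_1^c(M,[g])<\mu_1^c(S^n)$, and $M$ carries an extremal form.
\end{theo}

The proof of Theorem~\ref{main} has three parts. First, a second variation argument, modelled on those of J.~Hersch \cite{He70} and of R.~Frank and E.~Lieb \cite{FL12}, shows that a balanced extremal form is close to a Killing form $\iota_x\Omega$, with $\Omega\in\Lambda^m\R^{2m+1}$. All Killing forms have the same Sobolev quotient to leading order, so this gives no information on $\Omega$. Second, we attach to every $\Omega$ a model form $A_\Omega$ which is an exact solution when $\Omega$ is decomposable. A single quantity, which measures the failure of decomposability, controls both its excess of energy and its error as a solution. Third, we prove a stability estimate around $A_\Omega$ which is uniform in $m$ and $\Omega$. For this we adapt to forms the idea of cutting the remainder by size, due to Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}.

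Section~\ref{s:exist} deals with existence, and Section~\ref{s:loc} with the first part of the proof. The profile of the model forms is constructed in Section~\ref{s:prof}. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{s:sphere}, and Theorem~\ref{aubin} in Section~\ref{s:strict}.

\section{Existence of extremal forms}\label{s:exist}

From now on $n=2m$. We first relate \eqref{dual} and \eqref{sob}.

If $A$ is extremal, equality in the duality above shows that $dA$ is a minimizer in \eqref{dual}. Conversely, let $F$ be a minimizer. Its Euler--Lagrange equation says that $d(|\delta F|^{p-2}\delta F)$ is a positive multiple of $F$. After scaling, we therefore have $F=d\alpha$ with $\alpha\in L^q$ and
\begin{equation}\label{EL}
\delta d\alpha=\lambda|\alpha|^{q-2}\alpha .
\end{equation}
For any nonzero solution of \eqref{EL} with $\alpha\in L^q$ and $d\alpha\in L^2$, the form $|\alpha|^{q-2}\alpha$ is coexact. By strict convexity, $\alpha$ is the unique form of least $L^q$ norm in $\alpha+\ker d$. Its quotients in \eqref{dual} and \eqref{sob} are both equal to $\lambda(\int|\alpha|^q)^{1/m}$. So the extremal forms are exactly the primitives of the minimizers in \eqref{dual}.

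On $S^n\subset\R^{n+1}$, we call $F$ \emph{balanced} if $\int x|F|^2=0$. The measure $|F|^2dv$ is conformally invariant. By Hersch's lemma \cite{He70}, every $F$ has a balanced conformal image.

\begin{lem}\label{exist}
If $M$ is the round sphere, or if $\mu_1^c(M,[g])<\mu_1^c(S^n)$, then $M$ carries an extremal form.
\end{lem}

\begin{proof}
We use the concentration-compactness method of P.-L.~Lions. Put $\mu=\mu_1^c(M,[g])$ and $\mu_S=\mu_1^c(S^n)$. Let $F_k$ be a minimizing sequence with $\|F_k\|_2=1$, balanced if $M=S^n$. It is bounded in $W^{1,p}$, so we may assume that it converges weakly to some $F$. Then $F_k'=F_k-F$ tends to $0$ in $L^p$, and its coexact primitive $\alpha_k$ tends to $0$ in $L^2$.

Let $\eps>0$, and let $\chi$ be a smooth function supported in a small enough ball. This ball is almost isometric to a ball of the sphere. Applying \eqref{bil} on the sphere to $\chi\alpha_k$ and $\chi*F_k'$ gives, as $k\to\infty$,
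\[
(\mu_S-\eps)\|\chi F_k'\|_2^2\leq\|\chi\,\delta F_k'\|_p^2+o(1).
\]
By \cite[Lemma~I.2]{Li85}, this reverse H\"older inequality forces a subsequence of $|F_k'|^2dv$ to converge to a sum of Dirac masses, with weights $\nu_i$. The limit of $|\delta F_k|^pdv$ has an atom of mass at least $(\mu_S\nu_i)^{p/2}$ at each of these points, and it dominates $|\delta F|^pdv$. Thus
\[
\mu^{p/2}\geq(\mu\|F\|_2^2)^{p/2}+\sum_i(\mu_S\nu_i)^{p/2},\qquad1=\|F\|_2^2+\sum_i\nu_i .
\]
Since $p<2$ and $\mu\leq\mu_S$, either $F$ is a minimizer, or $\mu=\mu_S$ and $|F_k|^2dv$ tends to a single Dirac mass. Both of our hypotheses exclude the second case.
\end{proof}

\section{Localization of the extremal forms}\label{s:loc}

Until the end of Section~\ref{s:sphere} we work on the round sphere with its \emph{probability} measure, and $\|\cdot\|$ is the $L^2$ norm. The best constant in \eqref{sob} becomes $S=\omega_n^{-1/m}\mu_1^c(S^n)$. The integer $m$ is large, and $C$ denotes constants independent of $m$. The symbol $o(1)$ refers to $m\to\infty$, uniformly in all the forms considered.

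We use the following classical facts; see \cite{GM75,IT78} for the spectrum.
\begin{itemize}
\item On $(m-1)$-forms, $\Delta=\nabla^*\nabla+m^2-1$.
\item The eigenvalues of $\Delta$ on exact $(m-1)$-forms are at least $m^2$. On coexact $(m-1)$-forms they are $(m+j)(m+j+1)$, $j\geq0$.
\item The first coexact eigenspace $E$ consists of the Killing forms $\iota_x\Omega$, where $\Omega\in\Lambda^m\R^{2m+1}$.
\item On functions, the first eigenvalues are $0$, $2m$ and $4m+2$. The sharp Sobolev inequality reads $m(m-1)(\|f\|_q^2-\|f\|^2)\leq\|\nabla f\|^2$.
\end{itemize}
Let $P$ be the orthogonal projection on $E$, and $P_+$ the orthogonal projection on the coexact forms orthogonal to $E$. Then $\nabla^*\nabla=m+1$ on $E$, and $\nabla^*\nabla\geq3m+3$ on the range of $P_+$.

\begin{prop}\label{loc}
If $A$ is a coexact extremal form and $dA$ is balanced, then
\[
\|\nabla P_+A\|^2\leq C\sqrt m\,\|A\|^2 .
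\]
\end{prop}

\begin{proof}
Scale $A$ so that $F=dA=d\alpha$, with $\alpha$ a solution of \eqref{EL}. Put
\[
v=|\alpha|^{q-2},\qquad J=\delta F=\lambda v\alpha,\qquad I=\|\alpha\|^2,\qquad r=\frac1I\int v|\alpha|^2 .
\]
Then $\|F\|^2=\lambda rI$. Our aim is to show that $r\leq1+Cm^{-3/2}$.

\emph{Regularity.} Choose smooth forms $\alpha_k$ with $\alpha_k\to\alpha$ in $L^q$ and $d\alpha_k\to F$ in $L^2$. Let $\beta_k$ minimize $\int(k^{-1}+|\beta|^2)^{q/2}$ on $\alpha_k+\ker d$. The form $j_k=(k^{-1}+|\beta_k|^2)^{q/2-1}\beta_k$ is orthogonal to the closed forms. For a one-parameter group of rotations $\tau_t$, and for fixed $k$, this gives
\[
\int\la\tau_t^*j_k-j_k,\tau_t^*\beta_k-\beta_k\ra=\int\la j_k,2\alpha_k-\tau_t^*\alpha_k-\tau_{-t}^*\alpha_k\ra=O(t^2).
\]
The left-hand side is at least $c_k\|\tau_t^*\beta_k-\beta_k\|^2$ with $c_k>0$. Hence $\beta_k\in W^{1,2}$.

Expanding $\delta j_k=0$ gives $|\delta\beta_k|\leq(q-2)|\nabla\beta_k|$. The Bochner formula then yields
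\[
\|\nabla\beta_k\|^2\leq\|d\alpha_k\|^2+(q-2)^2\|\nabla\beta_k\|^2 .
\]
Since $q-2=\frac2{m-1}$, the $\beta_k$ are bounded in $W^{1,2}$. A weak limit is a primitive of $F$ whose $L^q$ norm is at most that of $\alpha$, so it equals $\alpha$. Thus $\alpha\in W^{1,2}$. The same expansion, applied to $\delta J=0$, gives
\begin{equation}\label{cordes}
|\delta\alpha|\leq\tfrac2{m-1}|\nabla\alpha|,\qquad\|\nabla\alpha\|^2\leq2\|F\|^2 .
\end{equation}

\emph{A weighted estimate.} For $t>0$ let $w=(t+|\alpha|^2)^{-1/(m-1)}$. Then $wv\leq1$ and $|\alpha||\nabla w|\leq\frac2{m-1}w|\nabla\alpha|$. Put $X^2=\int w|F|^2$ and $Y^2=\int w|\nabla\alpha|^2$. Testing \eqref{EL} with $w\alpha$ gives $\int\la F,d(w\alpha)\ra\leq\lambda I$, and therefore
\[
X^2\leq\lambda I+\tfrac2{m-1}XY .
\]
The Bochner formula for the pair $(\alpha,w\alpha)$, together with \eqref{cordes}, gives
\[
\Bigl(1-\tfrac2{m-1}-\tfrac8{(m-1)^2}\Bigr)Y^2\leq\lambda I-(m^2-1)\int w|\alpha|^2 .
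\]
As $t\to0$, the last integral increases to $\int|\alpha|^2/v$, which is at least $I/r$ by the Cauchy--Schwarz inequality. So $\limsup Y^2\leq2DI$, where $D=\lambda-(m^2-1)/r\in[0,\lambda]$. By monotone convergence,
\begin{equation}\label{weight}
\int\frac{|F|^2}v\leq\lambda I\bigl(1+Cm^{-2}\sqrt D\bigr).
\end{equation}

\emph{Second variation.} For $1\leq i\leq2m+1$, let $F_i$ be the exact part of $x_iF$, and set $J_i=\delta F_i=x_iJ-\iota_{\nabla x_i}F$. By \eqref{weight}, $|J|^{p-2}|J_i|^2$ is integrable. We also have
\[
0\leq|J+tJ_i|^p-|J|^p-pt|J|^{p-2}\la J,J_i\ra\leq\tfrac p2t^2|J|^{p-2}|J_i|^2 .
\]
By dominated convergence, we may expand the inequality $S\|F+tF_i\|^2\leq\|J+tJ_i\|_p^2$ to second order at $t=0$, where it is an equality. As $2-p=\frac2{m+1}$, the result is
\[
\|F_i\|^2\leq\int\frac1{\lambda v}\Bigl(|J_i|^2-\frac2{m+1}\frac{\la J,J_i\ra^2}{|J|^2}\Bigr)+\frac2{m+1}\frac{\bigl(\int\la\alpha,J_i\ra\bigr)^2}{\|F\|^2}.
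\]
We sum over $i$. Pointwise, $\sum|J_i|^2=|J|^2+m|F|^2$ and $\sum\la J,J_i\ra^2\geq|J|^4$. Since $F$ is balanced, $\int\la\alpha,J_i\ra=\int\la dx_i\wedge\alpha,F\ra$, and the sum of the squares of these numbers is at most $I\|F\|^2$. Finally,
\[
\sum_i\int\la F_i,d(x_i\alpha)\ra=\|F\|^2,\qquad\sum_i\|d(x_i\alpha)\|^2=\|F\|^2+(m+1)I,
\]
which bounds $\sum\|F_i\|^2$ from below. We obtain
\[
\frac{\|F\|^4}{\|F\|^2+(m+1)I}\leq\frac{m-1}{m+1}\|F\|^2+\frac m\lambda\int\frac{|F|^2}v+\frac{2I}{m+1}.
\]
Dividing by $\|F\|^2=\lambda rI$ and using \eqref{weight}, we get
\[
2\leq\frac{1+Cm^{-2}(1+\sqrt D)}r+\frac{m+1}{mr+1}.
\]
If $r\geq1$, the last term is at most $1$. So in all cases $r\leq1+Cm^{-2}(1+\sqrt D)$. From $D\leq\lambda$ we first get $r\leq1+C/m$. This implies $D\leq Cm$, and then $r\leq1+Cm^{-3/2}$.

\emph{Conclusion.} The form $A$ is the coexact part of $\alpha$. By \eqref{cordes}, $\|\alpha-A\|^2\leq m^{-2}\|\delta\alpha\|^2\leq Cm^{-2}I$. Hence $\|dA\|^2\leq(\lambda+C\sqrt m)\|A\|^2$. On the other hand,
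\[
\|dA\|^2-\lambda\|A\|^2=\|\nabla P_+A\|^2-(m+1)\|P_+A\|^2\geq\tfrac23\|\nabla P_+A\|^2 .\qedhere
\]
\end{proof}

\section{The profile}\label{s:prof}

We now construct the symmetric solution, with estimates uniform in $m$. The variable is $h\in[0,1]$, and
\[
L_{a,b}=h(1-h)\partial_h^2+(a-(a+b)h)\partial_h=\frac{h(1-h)}\varrho\,\partial_h\varrho\,\partial_h,\qquad\varrho=h^a(1-h)^b .
\]
This operator is symmetric for the probability measure $\beta_{a,b}$ proportional to $h^{a-1}(1-h)^{b-1}dh$. It satisfies
\begin{equation}\label{comm}
(L_{a,b}u)^{(j)}=L_{a+j,b+j}u^{(j)}-j(a+b+j-1)u^{(j)}.
\end{equation}
A function $f$ on $(0,1]$, depending on $m$, is called \emph{tame} if $|f|\leq Ch^{-s}$ for large $m$, with $C$ and $s$ independent of $m$.

\begin{lem}\label{max}
Let $a=\frac m2+O(1)$, $b=\frac m2+O(1)$, and let $\kappa\geq\frac m4$ be a function. Let $u\in C^2((0,1])$ be such that $\frac1m(L_{a,b}u-\kappa u)$ is tame. Assume that, for some $s_0$ independent of $m$, the function $h^{s_0}u$ is bounded for each $m$. Then $u$ is tame.
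\end{lem}

\begin{proof}
Choose $s>\max(s_0,1)$ with $|L_{a,b}u-\kappa u|\leq Cmh^{-s}$. The function
\[
-L_{a,b}h^{-s}=s\Bigl(\frac{a-s-1}h-(a+b-s-1)\Bigr)h^{-s}
\]
is at least $\frac m2h^{-s}$ for $h\leq\frac14$, and at least $-s4^sm$ for $h\geq\frac14$. For a suitable constant $C'$, the function $w=h^{-s}+C'$ therefore satisfies $(\kappa-L_{a,b})w\geq\frac m2h^{-s}$.

The functions $\pm u-2Cw$ are negative near $0$. They cannot have a positive maximum in $(0,1)$. Nor can they have one at $1$, where $L_{a,b}=-b\,\partial_h$. Hence $|u|\leq2Cw$.
\end{proof}

\begin{prop}\label{profile}
Let $L=L_{\frac{m+2}2,\frac{m+1}2}$. For large $m$ there is a positive function $\phi\in C^1([0,1])\cap C^\infty((0,1])$ such that
\begin{equation}\label{ode}
\lambda\phi-4L\phi=V\phi,\qquad V=\lambda(h\phi^2)^{\frac1{m-1}} .
\end{equation}
It satisfies $h/e\leq\phi\leq C$ and $0\leq\phi'\leq(1+\frac1h)\phi$. Each of its derivatives is tame, and
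\[
(\phi,\phi',\phi'')(\tfrac12)\longrightarrow\sqrt2\,(1,1,\tfrac13)\quad\text{as }m\to\infty.
\]
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of nondecreasing $\psi\in C([0,1])$ such that $\psi(1)=1$ and $\psi/(he^h)$ is nonincreasing. It is nonempty, closed, bounded and convex.

For $\psi\in\mathcal K$, put $V=t(h\psi^2)^{1/(m-1)}$. We choose $t>0$ so that the first eigenvalue of $-4L+\lambda-V$ is zero. Let $\phi=T\psi$ be the positive first eigenfunction with $\phi(1)=1$. The operator $-4L$ is the Laplacian of $S^{2m+2}$ acting on functions of $h=x_1^2+\dots+x_{m+2}^2$. By elliptic estimates, $T:\mathcal K\to C([0,1])$ is continuous and compact. The formulas
\begin{equation}\label{int}
4\varrho\phi'=-\int_0^h\frac{\varrho\,(V-\lambda)\phi}{y(1-y)}\,dy=\int_h^1\frac{\varrho\,(V-\lambda)\phi}{y(1-y)}\,dy
\end{equation}
show that $\phi\in C^1([0,1])$.

We check that $T\mathcal K\subset\mathcal K$. Let $\beta$ be the measure associated with $L$. The function $V$ is increasing and $\int(V-\lambda)\phi\,d\beta=0$, so $V(h_*)=\lambda$ for some $h_*$. The test function $1$ gives $\int V\,d\beta\leq\lambda$. If $h_*<\frac13$, then $V\geq\lambda(\frac65)^{1/(m-1)}$ on $[\frac25,1]$. This interval has $\beta$-measure $1-O(m^{-2})$, so we reach a contradiction. Hence $h_*\geq\frac13$. Since $V'\leq\frac V{m-1}(\frac3h+2)$ almost everywhere and $3\log3+\frac43<4.7$, we obtain
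\begin{equation}\label{Vbound}
V\leq\lambda e^{4.7/(m-1)} .
\end{equation}
For $\chi=1$ or $\chi=he^h$, the Wronskian $W=\varrho(\chi'\phi-\chi\phi')$ vanishes at $0$ and at $1$, and
\[
W'=\frac{\varrho\chi\phi}{h(1-h)}\Bigl(\frac{L\chi}\chi+\frac{V-\lambda}4\Bigr).
\]
For $\chi=1$ the bracket is increasing, so $W\leq0$ and $\phi'\geq0$. For $\chi=he^h$ we have
\[
\frac{L\chi}\chi=(1-h)(2+h)+\Bigl(\frac{m+2}2-\bigl(m+\tfrac32\bigr)h\Bigr)\Bigl(1+\frac1h\Bigr).
\]
The derivative of the bracket is then at most
\[
-m\Bigl(1+\frac1{2h^2}\Bigr)+1.1\,m\Bigl(\frac3{4h}+\frac12\Bigr)<0 .
\]
So $W\geq0$, and $\phi/(he^h)$ is nonincreasing. Thus $T\psi\in\mathcal K$.

Schauder's theorem gives a fixed point, and a multiple $\phi$ of it solves \eqref{ode}. We have $h_*\phi(h_*)^2=1$, and \eqref{Vbound} gives $\phi(1)^2\leq e^{4.7}$. The stated bounds on $\phi$ and $\phi'$ follow. Smoothness on $(0,1]$ follows by iterating the second formula in \eqref{int}.

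Write \eqref{ode} as $L\phi=-f(h,\phi)$, with $f=\frac\lambda4\bigl(h^{\frac1{m-1}}\phi^{\frac{m+1}{m-1}}-\phi\bigr)$. By \eqref{Vbound}, $\partial_\phi f\leq1.7m$. Every other partial derivative of $f$ of positive order contains a factor $\frac1{m-1}$, so along $\phi$ it is $m$ times a tame function. Let $j\geq2$, and suppose that the derivatives of $\phi$ of order less than $j$ are tame. By \eqref{comm}, $\phi^{(j)}$ satisfies the equation of Lemma~\ref{max} with
\[
\kappa=j\bigl(m+j+\tfrac12\bigr)-\partial_\phi f\geq\tfrac m4 .
\]
The growth condition at $0$ follows by solving \eqref{ode} for $\phi''$ and differentiating. So $\phi^{(j)}$ is tame.

As $m\to\infty$, the functions $\phi$ therefore stay in a compact subset of $C^\infty((0,1])$. Dividing \eqref{ode} by $m\phi$, we see that any limit satisfies
\[
(2-4h)k+\log(h\phi^2)=0,\qquad k=\phi'/\phi .
\]
This identity and its first two derivatives at $h=\frac12$ give $\phi^2=2$, $k=1$ and $k'=-\frac23$.
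\end{proof}

Let $\Phi=(h\phi^2)^{q/2}$, and let $\bar\Phi$ be its mean for $\beta_{\frac m2,\frac{m+1}2}$. Let $G$ be the bounded solution of
\begin{equation}\label{stein}
2h(1-h)G'+(m-(2m+1)h)G=\Phi-\bar\Phi .
\end{equation}
It is given by formulas like \eqref{int}, and is smooth on $(0,1]$.

\begin{lem}\label{G}
The function $mG'$ and each of its derivatives are tame. Moreover $mG'(\frac12)\to-\frac83$, and $\bar\Phi=1-\frac1m+o(\frac1m)$.
\end{lem}

\begin{proof}
Put $a=\frac m2$ and $b=\frac{m+1}2$. For $j\geq1$, \eqref{comm} gives
\[
2L_{a+j+1,b+j+1}G^{(j)}-(j+1)(2m+1+2j)G^{(j)}=\Phi^{(j+1)} .
\]
The right-hand side is tame, so Lemma~\ref{max} applies to $mG^{(j)}$. For $j=1$ and $h=\frac12$ we get $4mG'(\frac12)=-\Phi''(\frac12)+o(1)$. By Proposition~\ref{profile}, $\Phi''(\frac12)\to\frac{32}3$.

At $h_0=\frac m{2m+1}$, equation \eqref{ode} gives $V(h_0)-\lambda\to-\frac73$. Hence $\Phi(h_0)=(V(h_0)/\lambda)^m=1-\frac7{3m}+o(\frac1m)$. Equation \eqref{stein} gives $\Phi(h_0)-\bar\Phi=-\frac4{3m}+o(\frac1m)$.
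\end{proof}

\section{Extremum on the sphere}\label{s:sphere}

We begin with the model forms. Let $\Omega\in\Lambda^m\R^{2m+1}$ have norm one, and define a symmetric matrix $\gamma$ by $\la\gamma e,e'\ra=\la\iota_e\Omega,\iota_{e'}\Omega\ra$. This is the one-particle density matrix of quantum mechanics. It satisfies $0\leq\gamma\leq1$ and $\operatorname{tr}\gamma=m$. If $\gamma^2=\gamma$, then $\gamma$ has rank $m$, so $\Omega$ is decomposable; the converse is clear. On the sphere, set
\[
K=\iota_x\Omega,\qquad h=|K|^2=\la\gamma x,x\ra,\qquad\Pi=\la(\gamma-\gamma^2)x,x\ra\geq0,\qquad\eps^2=\int\Pi .
\]
Thus $\eps=0$ exactly when $\Omega$ is decomposable. In that case $h$ has the law $\beta_{\frac m2,\frac{m+1}2}$.

In general, $\gamma$ is a convex combination of orthogonal projections of rank $m$. By Jensen's inequality, for fixed $s$ and large $m$,
\begin{equation}\label{mom}
\int h^{-s}\leq C_s,\qquad\int\bigl(h-\tfrac12\bigr)^2\leq\frac Cm .
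\end{equation}
So a tame function of $h$ is bounded in each $L^s$. If its derivative is tame too, it differs from its value at $\frac12$ by $o(1)$ in each $L^s$. The first bound also justifies the integrations by parts below across the set $\{h=0\}$. Diagonalizing $\gamma$ and using $\|x_i^2\|_s\leq C_s/m$, we also get
\begin{equation}\label{Pi}
\|\Pi\|_s\leq C_s\,\eps^2 .
\end{equation}

For $(m-1)$-forms $A$ and $(m-1)$-covectors $Y$, we define
\[
\Theta(Y)=(m^2-1)(|Y|^q-|Y|^2),\qquad\mathcal I(A)=\|\nabla A\|^2-\int\Theta(A)-(m+1)\bar\Phi .
\]

\begin{prop}\label{model}
Let $A_\Omega=\phi(h)K$ and $R=\Delta A_\Omega-V(h)A_\Omega$. Then, uniformly in $\Omega$,
\[
\|R\|+\|\delta A_\Omega\|\leq C\eps,\qquad\mathcal I(A_\Omega)=(4+o(1))\,\eps^2 .
\]
\end{prop}

\begin{proof}
The vector field $\xi=\frac12\nabla h=\gamma x-hx$ satisfies
\[
|\xi|^2=h(1-h)-\Pi,\qquad\dv\xi=m-(2m+1)h .
\]
For a tangent vector $e$, the form $\nabla_eK$ is the tangential part of $\iota_e\Omega$. In particular $|\nabla_eK|\leq|e|$ and $|\nabla K|^2\leq m$.

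Put $\tilde Z=\iota_{(\gamma-1)x}\Omega$, and let $Z$ be its tangential part. Then
\begin{gather*}
|\tilde Z|^2=\la\gamma(1-\gamma)^2x,x\ra\leq\Pi,\qquad\la Z,K\ra=-\Pi,\\
\nabla_\xi K=(1-h)K+Z,\qquad\iota_\xi K=-\iota_x\tilde Z .
\end{gather*}
It follows that $|\delta A_\Omega|=2|\phi'||\iota_\xi K|\leq2|\phi'|\sqrt\Pi$, and that
\begin{align*}
\Delta A_\Omega&=\lambda\phi K-4\phi'\nabla_\xi K-\bigl(2\phi'\dv\xi+4\phi''|\xi|^2\bigr)K\\
&=(\lambda\phi-4L\phi)K+4\phi''\Pi K-4\phi'Z .
\end{align*}
By \eqref{ode}, $R=4\phi''\Pi K-4\phi'Z$. The first estimate now follows from \eqref{mom}, \eqref{Pi} and H\"older's inequality.

Since $|A_\Omega|^q=\Phi(h)$ and $\lambda-(m^2-1)=m+1$, we have
\[
\mathcal I(A_\Omega)=\int\la R,A_\Omega\ra+(m+1)\int\bigl(\Phi(h)-\bar\Phi\bigr).
\]
By \eqref{stein}, $\dv(G(h)\xi)=\Phi(h)-\bar\Phi-2G'(h)\Pi$. Therefore
\[
\mathcal I(A_\Omega)=\int\bigl(4\phi(h\phi''+\phi')+2(m+1)G'\bigr)\,\Pi .
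\]
The factor in front of $\Pi$ and its derivative are tame. Its value at $\frac12$ tends to $\frac{28}3-\frac{16}3=4$. We conclude with \eqref{mom} and \eqref{Pi}.
\end{proof}

If $\Omega$ is decomposable, Proposition~\ref{model} shows that $A_\Omega$ solves \eqref{EL}. By Section~\ref{s:exist}, its quotient is $\lambda\bar\Phi^{1/m}$. Hence
\begin{equation}\label{upper}
S\leq\lambda\bar\Phi^{1/m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Extremal forms exist by Lemma~\ref{exist}. Let $A$ be any one of them. After applying a conformal map and adding a closed form, we may assume that $A$ is coexact and that $dA$ is balanced. We show that a multiple of $A$ is equal to $A_\Omega$ with $\Omega$ decomposable.

By \eqref{upper} and Young's inequality,
\[
\|dA\|^2\leq\lambda\bar\Phi^{1/m}\|A\|_q^2\leq(m^2-1)\int|A|^q+(m+1)\bar\Phi .
\]
As $A$ is coclosed, this says that
\begin{equation}\label{neg}
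\mathcal I(A)\leq0 .
\end{equation}
The same holds for every multiple of $A$.

\medskip
\emph{Step 1. Choice of $\Omega$.}
The map $\Omega\mapsto\iota_x\Omega$ is a multiple of an isometry onto $E$. We can thus write $PA_\Omega=\iota_x\Psi(\Omega)$, where $\Psi$ is continuous. Since $\int\la A_\Omega,K\ra>0$, we have $\la\Psi(\Omega),\Omega\ra>0$. So $\Psi/|\Psi|$ is homotopic to the identity of the unit sphere of $\Lambda^m\R^{2m+1}$, and is onto.

By Proposition~\ref{loc}, $\|PA\|=(1-o(1))\|A\|$. We may therefore scale $A$ and choose $\Omega$ so that
\[
A=A_\Omega+B,\qquad PB=0,\qquad\|A\|\leq C .
\]
Then $B=P_+A-(1-P)(A_\Omega-\sqrt2K)$. Proposition~\ref{loc}, the convergence $\phi(\frac12)\to\sqrt2$ and the Sobolev inequality give
\begin{equation}\label{small}
\|B\|=o(1),\qquad\|\nabla B\|=o(\sqrt m),\qquad\|B\|_q=o(1).
\end{equation}
The form $(1-P_+)B$ is exact, and $\delta B=-\delta A_\Omega$. Hence
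\begin{equation}\label{exact}
\|(1-P_+)B\|\leq C\eps/m .
\end{equation}

\medskip
\emph{Step 2. The balancing condition.}
Let $\ell$ be a linear function with unit Euclidean gradient. For an $(m-1)$-form $\beta$, put
\[
Q(\beta)=\int\ell\bigl(|\nabla\beta|^2+(m^2+m-1)|\beta|^2\bigr)-\int\la d\ell\wedge\beta,d\beta\ra .
\]
The Bochner formula for the pair $(A,\ell A)$ gives $Q(A)=\int\ell|dA|^2=0$. The antipodal map sends $A_\Omega$ to $\pm A_\Omega$, so $Q(A_\Omega)=0$ as well. We expand $Q(A_\Omega+B)$ and use the bounds
\begin{gather*}
\|\ell\|_4\|\nabla A_\Omega\|_4\leq C,\qquad\|dA_\Omega\|\leq Cm,\qquad\|dB\|\leq\|\nabla B\|+m\|B\|,\\
\Bigl|\int\ell|B|^2\Bigr|=\frac1{2m}\Bigl|\int\la\nabla\ell,\nabla|B|^2\ra\Bigr|\leq\frac1m\|B\|\|\nabla B\| .
\end{gather*}
This yields
\[
m^2\Bigl|\int\ell\la A_\Omega,B\ra\Bigr|\leq C(1+\|\nabla B\|)(m\|B\|+\|\nabla B\|).
\]
Let $\tilde K=K/\max(|K|,\frac12)$. It satisfies $|\tilde K|\leq1$ and $|\nabla_e\tilde K|\leq2|e|$. It is $o(1)$-close in $L^4$ to both $A_\Omega$ and $\sqrt2K$. Let $P_1$ be the orthogonal projection on the affine functions. Recall that $\int\la K,B\ra=0$, that $\|\ell\|^2=\frac1{2m+1}$, and that $\|\ell\|_4\leq C\|\ell\|$. With \eqref{small}, we conclude that
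\begin{equation}\label{affine}
\|P_1\la\tilde K,B\ra\|=o(1)\Bigl(\|B\|+\frac1m\|\nabla B\|\Bigr).
\end{equation}

\medskip
\emph{Step 3. Cutting the remainder.}
Fix a small $\eta>0$ and a large $T$. They will be chosen independently of $m$, and the constants $C$ below do not depend on them. Set
\[
B'=B\min\Bigl(1,\frac\eta{|B|}\Bigr),\qquad f=(|B|-\eta)_+,\qquad\bar f=\max(1,f),\qquad\sigma=\la\tilde K,B'\ra .
\]
Then $|B-B'|=f$ and $|\nabla B|^2\geq|\nabla B'|^2+|\nabla f|^2$. We write
\[
\mathcal D=\|\nabla B'\|^2,\qquad\mathcal F=m\int\bar f^{\,q-2}f^2,\qquad\mathcal E=\eps^2+\mathcal D+\mathcal F+\frac1m\|\nabla B\|^2 .
\]
We have $3m\|P_+B'\|^2\leq\mathcal D$. By \eqref{exact}, $\|(1-P_+)B'\|\leq\|f\|+C\eps/m$. Hence
\begin{equation}\label{gap1}
m\|B'\|^2\leq\tfrac13\mathcal D+C\mathcal F+o(\mathcal E),\qquad m\|B\|^2\leq C\mathcal E .
\end{equation}
The scalar spectrum gives $4m\|\sigma\|^2\leq\|\nabla\sigma\|^2+4m\|P_1\sigma\|^2$. Moreover,
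\[
\|\nabla\sigma\|\leq\sqrt{\mathcal D}+2\|B'\|,\qquad\|P_1\sigma\|\leq\|P_1\la\tilde K,B\ra\|+\|f\| .
\]
By \eqref{affine} and \eqref{gap1},
\begin{equation}\label{gap2}
2m\|\sigma\|^2\leq\tfrac12\mathcal D+C\mathcal F+o(\mathcal E).
\end{equation}

The set $U=\{|h-\frac12|>\eta\}\cup\{|B|>\eta\}$ has measure $|U|=o(1)$. The H\"older and Sobolev inequalities show that, for every function $\psi\in W^{1,2}$,
\[
m(m-1)\int(w-1)\psi^2\leq\|\nabla\psi\|^2\qquad\text{whenever }w\geq0,\ \int w^m\leq1 .
\]
We use this twice. First take $\psi=|B'|$ and $w=(1-\frac1m)(1+\frac Tm1_U)$. Then $\int w^m\leq e^{-1}(1+e^T|U|)\leq1$ for large $m$. With \eqref{gap1}, we get
\begin{equation}\label{tail1}
m\int_U|B'|^2\leq\frac CT(\mathcal D+\mathcal F)+o(\mathcal E).
\end{equation}
Next take $\psi=f$ and $w=(1-\frac1m)^{-1}(1+\frac Tm)\bar f^{\,q-2}1_{\{f>0\}}$. Then $\int w^m\leq4e^T(|U|+\int f^q)\leq1$ for large $m$, by \eqref{small}. We get
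\begin{equation}\label{tail2}
\Bigl(1-\frac1m\Bigr)\|\nabla f\|^2\geq m(m-1)\int(\bar f^{\,q-2}-1)f^2+\frac T2\mathcal F .
\end{equation}

\medskip
\emph{Step 4. Expansion of the energy.}
Let $\mathcal N=\Theta(A_\Omega+B)-\Theta(A_\Omega)-D\Theta(A_\Omega)B$. Then
\begin{equation}\label{expand}
\mathcal I(A)=\mathcal I(A_\Omega)+2\int\la R,B\ra+\|\nabla B\|^2-\int\mathcal N .
\end{equation}
At each point, $\mathcal N$ is at most the supremum, over $Y$ on the segment from $A_\Omega$ to $A_\Omega+B$, of
\[
\tfrac12D^2\Theta(Y)(B,B)=\bigl(\lambda|Y|^{q-2}-m^2+1\bigr)|B|^2+\frac{2\lambda}{m-1}|Y|^{q-2}\frac{\la Y,B\ra^2}{|Y|^2}.
\]
Outside $U$ we have $B=B'$, $|\tilde K|=1$ and $|Y-\tilde K|\leq C\eta$ for large $m$. Therefore
\[
\mathcal N\leq(1+C\eta)m|B'|^2+2m\sigma^2\qquad\text{outside }U .
\]
At every point we have $|Y|\leq C\bar f$, because $\phi\leq C$. Therefore
\[
\mathcal N\leq\bigl(m(m-1)(\bar f^{\,q-2}-1)+Cm\bar f^{\,q-2}\bigr)|B|^2 .
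\]
Where $f\leq1$, we use $|B|^2\leq2|B'|^2+2f^2$. Where $f\geq1$, we use $|B|^2\leq f^2+3f$ and $(m-1)(f^{q-2}-1)\leq2f^{q-2}\log f$. In both cases,
\[
\mathcal N\leq Cm|B'|^2+m(m-1)(\bar f^{\,q-2}-1)f^2+Cm\bar f^{\,q-2}f^2 .
\]
We integrate the first bound outside $U$ and the last one on $U$. By \eqref{gap1}--\eqref{tail2},
\[
\int\mathcal N\leq\Bigl(\frac56+C\eta+\frac CT\Bigr)\mathcal D+\Bigl(1-\frac1m\Bigr)\|\nabla f\|^2-\Bigl(\frac T2-C\Bigr)\mathcal F+o(\mathcal E).
\]
On the other hand,
\[
\|\nabla B\|^2\geq\frac1m\|\nabla B\|^2+\Bigl(1-\frac1m\Bigr)\bigl(\mathcal D+\|\nabla f\|^2\bigr).
\]
By Proposition~\ref{model} and \eqref{gap1}, we have $\mathcal I(A_\Omega)=4\eps^2+o(\mathcal E)$ and $|\int\la R,B\ra|\leq C\eps\|B\|=o(\mathcal E)$. Inserting all this in \eqref{expand} gives
\[
\mathcal I(A)\geq4\eps^2+\frac1m\|\nabla B\|^2+\Bigl(\frac16-C\eta-\frac CT\Bigr)\mathcal D+\Bigl(\frac T2-C\Bigr)\mathcal F-o(\mathcal E).
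\]
We now fix $\eta$ and $T$ so that the right-hand side is at least $(\frac1{10}-o(1))\mathcal E$. For large $m$, \eqref{neg} forces $\mathcal E=0$. Thus $B=0$ and $\Omega$ is decomposable. In particular, \eqref{upper} is an equality. With Lemma~\ref{G}, this gives $S=\lambda-1+o(1)$.

\medskip
\emph{Step 5. The value of the constant.}
We return to the Riemannian measures. After a rotation, $\Omega=dx_1\wedge\dots\wedge dx_m$. Then $h=|x'|^2=\cosh^{-2}r$, where $r$ is the distance to the origin of $\Hy^{m+1}$, and
\[
A_\Omega=u\,\vol_{S^{m-1}},\qquad u=h^{m/2}\phi(h)\in W^{1,2}(\Hy^{m+1}).
\]
For any $\tilde u\in C_c^\infty(\Hy^{m+1})$, the form $\beta=\tilde u\,\vol_{S^{m-1}}$ satisfies $\delta(|\beta|^{q-2}\beta)=0$ for the product metric. This condition is conformally invariant, so $\beta$ has least $L^q$ norm in $\beta+\ker d$ on $S^n$. Its quotient in \eqref{sob} is therefore $\omega_{m-1}^{1/m}\|\nabla\tilde u\|_2^2/\|\tilde u\|_q^2$. This proves that $\mu_1^c(S^n)\leq\omega_{m-1}^{1/m}\Sigma_m$.

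The quotient of $A_\Omega$ is given by the same formula, and it equals $\mu_1^c(S^n)$. Hence equality holds and $u$ is a minimizer for $\Sigma_m$. So $u$ is a multiple of $u_m$, centred at the origin.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that a smooth conformal metric of volume one realizes $\mu=\mu_1^c(S^n)$. By Hodge duality, it has an exact eigenform $F$ of degree $m$ with eigenvalue $\mu$. For this metric,
\[
\mu\|F\|_2^2\leq\|\delta F\|_p^2\leq\|\delta F\|_2^2=\mu\|F\|_2^2 .
\]
So $F$ is a minimizer in \eqref{dual}, and $|\delta F|$ is a nonzero constant. But by Theorem~\ref{main} and \eqref{EL}, the form $d*F$ of any minimizer vanishes along an $m$-sphere.
\end{proof}

\section{Strict upper bound}\label{s:strict}

It remains to transplant the extremal form of the sphere to an arbitrary manifold. Here $m$ is fixed, and the measures are the Riemannian ones.

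\begin{proof}[Proof of Theorem \ref{aubin}]
By Lemma~\ref{exist}, it is enough to prove the strict inequality.

We use the stereographic projection from a point of $S^m$, with coordinates $X=(y,z)\in\R^m\times\R^m$. Then $\Hy^{m+1}$ is the half-space with coordinates $(|y|,z)$, and $\sqrt h=2|y|/(1+|X|^2)$. Let $A=u\,\vol_{S^{m-1}}$ be the extremal form, scaled so that $\Delta u=u^{q-1}$ on $\Hy^{m+1}$. Put $F=dA$ and $J=\delta F=|A|^{q-2}A$. Both $A$ and $F$ are bounded on the sphere. In the Euclidean metric, this gives
\[
|A|=O(|X|^{2-n}),\qquad|F|=O(|X|^{-n}),\qquad|J|=O(|X|^{-n-2}).
\]
We also have $\|F\|_2^2=\int|J|^p=\mu_1^c(S^n)^m$.

For an algebraic Weyl tensor $W$, let $H$ be the trace-free tensor defined by $H(e,e)=W(e,X,e,X)$, and set
\[
\Lambda(W)=\int_{\R^n}\sum_{i,j}H_{ij}\bigl(|A|^{q-2}\la\iota_iA,\iota_jA\ra-\la\iota_iF,\iota_jF\ra\bigr).
\]

We first show that the linear form $\Lambda$ is not zero. With $\kappa=\frac{m-1}m$, consider the Weyl tensor for which
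\[
H(e,e)=-\kappa|e\wedge X|^2+(1+\kappa)\bigl(|e_y\wedge y|^2+|e_z\wedge z|^2\bigr).
\]
On unit vectors tangent to $S^{m-1}$, this quadratic form equals $H_1=|y|^2-\kappa|z|^2$. The gradient of $u$ lies in the plane spanned by $(y,0)$ and $(0,z)$, where $H\leq0$. The forms $A$ and $F$ are decomposable. Therefore
\[
\Lambda(W)\geq(m-1)\,\omega_{m-1}\int_{\Hy^{m+1}}H_1\bigl(u^q-|\nabla u|^2\bigr).
\]
On $\Hy^{m+1}$ we have $u^q-|\nabla u|^2=\frac12\Delta(u^2)$ and $\Delta H_1=2(2m-3)|y|^2$. The bounds $u+|\nabla u|=O(h^{m/2})$ and $|H_1|+|\nabla H_1|=O(|X|^2)$ allow an integration by parts. The last integral thus equals $(2m-3)\int u^2|y|^2>0$.

The Weyl tensors form a nontrivial irreducible representation of $O(n)$. So, for any $W\neq0$, the function $O\mapsto\Lambda(O\cdot W)$ on $O(n)$ has mean zero and is not identically zero. It therefore takes positive values.

Now choose a point of $M$ where the Weyl tensor $W$ is not zero. Choose a metric in $[g]$ whose Ricci tensor vanishes at this point, and normal coordinates in which $\Lambda(W)>0$. After dilation by $1/t$, the metric reads
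\[
g_t=g_{\R^n}-\tfrac13t^2H+O(t^3|X|^3)
\]
on a ball of radius comparable to $1/t$. Let $\chi$ be a cut-off function at this scale. Put $\alpha=\chi A$ and $\theta=\chi*F$, where $*$ is the Euclidean Hodge operator.

By the decay above, the cut-off changes the three integrals below by $O(t^{n-2}+t^{n^2/(n+2)})=o(t^2)$. Since $H$ is trace-free, as $t\to0$ we get
\begin{align*}
\Bigl|\int d\alpha\wedge\theta\Bigr|&=\|F\|_2^2+o(t^2),\\
\int|d\alpha|_{g_t}^2\,dv_{g_t}&=\|F\|_2^2+\frac{t^2}3\int\sum_{i,j}H_{ij}\la\iota_iF,\iota_jF\ra+o(t^2),\\
\int|d\theta|_{g_t}^p\,dv_{g_t}&=\|F\|_2^2-\frac{pt^2}6\int|A|^{q-2}\sum_{i,j}H_{ij}\la\iota_iA,\iota_jA\ra+o(t^2).
\end{align*}
Inequality \eqref{bil} on $M$ then gives
\[
\mu_1^c(M,[g])\leq\mu_1^c(S^n)\Bigl(1-\frac{\Lambda(W)}{3\|F\|_2^2}\,t^2+o(t^2)\Bigr),
\]
and the right-hand side is less than $\mu_1^c(S^n)$ for small $t$.
\end{proof}

\end{document}
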